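\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,stmaryrd,mathpartir,url}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pgph}{\par\medskip\noindent\refstepcounter{para}\thepara.\ \ }
\numberwithin{equation}{section}

\newcommand{\ML}{\mathbf{ML}_{\mathsf{app}}}
\newcommand{\ty}{\ \mathsf{type}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\funsplit}{\mathsf{funsplit}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}

\begin{document}
\title[On dependent products over the empty type]
{On dependent products over the empty type:\\ a short proof of Garner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

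\begin{abstract}
The dependent products of Martin-L\"of type theory may be equipped either with
an application operator or with an induction principle, $\funsplit$. Garner
proved that the first does not suffice to define the second. We give a proof
which consists of one change to the usual interpretation of types as sets: the
empty product is given two elements instead of one.
\end{abstract}
\maketitle

\section{Introduction}

There are two ways of saying how an element of a product type $\Pi(A,B)$ may be
used. The \emph{application} rule lets us evaluate it at an element of $A$; the
\emph{elimination} rule lets us reason as though it were an abstraction
$\lambda(f)$. Elimination yields application~\cite{NPS}. The main theorem of
Garner~\cite[Theorem~4.2]{Garner} is that the converse fails, even in the
presence of identity types, $\mathsf W$-types and a universe. Our purpose is to
give a simpler proof of it.

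Garner's argument has four parts. He equips $\Pi(A,B)+\Pi(A,B)$ with new
abstraction and application operators; he translates derivations so that they
use this product in place of the old one; he uses the universe to prove the two
summands disjoint, so that a translated eliminator would inhabit the empty type;
and he excludes this by interpreting types as sets. Boulier, P\'edrot and
Tabareau~\cite{BPT} refute function extensionality by a translation of the same
kind, in which each function is paired with a boolean; it too must be followed
by an appeal to consistency. These are the closest arguments to ours, and the
simplest earlier ones that we know. The polynomial models used by Cavallo and
H\"ofer~\cite{CH} also refute function extensionality, but they satisfy the
$\eta$-rule and so cannot separate elimination from application.

We keep Garner's idea that a product may have elements which are not
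abstractions, but of the four parts we need only the last. The reason for
redefining the operators is that the new elements must be applied to arguments.
\emph{If $A$ is empty, there are no arguments.} We may therefore add a point to
the empty product directly in the set model, leaving abstraction and application
as they were, and the elimination rule is then false in that model. No
translation and no disjointness lemma is required. The part we retain cannot be
avoided altogether: a closed term of the empty type would yield the elimination
rule, so any proof that this rule is underivable is also a consistency proof.

That an empty domain places no constraint on a function is familiar from
realizability; see Geuvers~\cite{Geuvers} for recent underivability results
obtained from models of that kind. Cockx~\cite{Cockx} has also suggested
specialising the translation of~\cite{BPT} to functions with empty domain.

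Section~\ref{sec:theory} recalls the type theory and the standard facts about
its interpretation in sets, and Section~\ref{sec:proof} is the proof.
Section~\ref{sec:scope}, on which the proof does not depend, discusses
extensions of the theory and the choice of meta-theory.

\section{Type theory and its interpretation in sets}\label{sec:theory}

\pgph As in~\cite{Garner}, type theory is presented in the Logical Framework
of~\cite[Part~III]{NPS}. This has a sort $\mathrm{type}$, a sort
$\mathrm{el}\,A$ for each $A:\mathrm{type}$, and function sorts $(x:S)\,T$,
whose abstraction $[x:S]\,t$ and application $t(s)$ obey the $\beta$-, $\eta$-
and $\xi$-rules. A theory is a list of constants and equations, which we display
as inference rules, omitting $\mathrm{el}$ and any evident arguments.

The theory $\ML$ has the type formers $\mathsf 0$, $\mathsf 1$, $+$, $\Sigma$,
$\Id$ and $\mathsf W$, with their usual introduction, elimination and
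computation rules, and it has products governed by
\begin{mathpar}
\inferrule*[right=$\Pi$-form]{A\ty \\ x:A\vdash B(x)\ty}{\Pi(A,B)\ty}

\inferrule*[right=$\Pi$-abs]{f:(x:A)\,B(x)}{\lambda(f):\Pi(A,B)}

\inferrule*[right=$\Pi$-app]{m:\Pi(A,B) \\ a:A}{\app(m,a):B(a)}

\inferrule*[right=$\Pi$-$\beta$.]{f:(x:A)\,B(x) \\ a:A}
{\app(\lambda(f),a)=f(a):B(a)}
\end{mathpar}
It also has a universe $\mathsf U$ with a decoding family $\mathsf D$. For each
of the seven type formers above there is an operation on codes and an equation
decoding it, such as
$\mathsf D(\hat\Pi(a,b))=\Pi(\mathsf D(a),[x]\,\mathsf D(b(x)))$. We abbreviate
$\app(m,a)$ to $m\cdot a$ and $\lambda([x]\,t)$ to $\lambda x.\,t$.

\pgph The rules to be shown undefinable are
\begin{mathpar}
\inferrule*[right=$\Pi$-elim]{y:\Pi(A,B)\vdash C(y)\ty \\
f:(x:A)\,B(x)\vdash d(f):C(\lambda(f)) \\ m:\Pi(A,B)}{\funsplit(d,m):C(m)}

\inferrule*[right=$\Pi$-prop-$\eta$.]{m:\Pi(A,B)}
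{\eta(m):\Id_{\Pi(A,B)}(m,\ \lambda x.\,m\cdot x)}
\end{mathpar}
In~\cite{Garner} they come with the computation rules
$\funsplit(d,\lambda(f))=d(f)$ and $\eta(\lambda(f))=r(\lambda(f))$, where $r$
is reflexivity.

\pgph\label{sound}We recall how the Framework is interpreted in sets
(cf.~\cite{Aczel,Dybjer}). Functions are identified with their graphs, so that
the only function with empty domain is $\varnothing$. Choose a set $\VV$ and a
value for each constant. Given an assignment $\rho$ of sets to variables, the
remaining expressions are evaluated by the following clauses, wherever these
make sense:
\begin{gather*}
\sem{\mathrm{type}}_\rho=\VV,\qquad
\sem{\mathrm{el}\,A}_\rho=\sem A_\rho,\qquad
\sem{(x:S)\,T}_\rho=\textstyle\prod_{v\in\sem S_\rho}\sem T_{\rho[x:=v]},\\
\sem{[x:S]\,t}_\rho=\bigl(v\in\sem S_\rho\mapsto\sem t_{\rho[x:=v]}\bigr),\qquad
\sem{t(s)}_\rho=\sem t_\rho(\sem s_\rho).
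\end{gather*}
Say that $\rho$ \emph{satisfies} a context if $\rho(x)\in\sem S_\rho$ for each
of its assumptions $x:S$. Our choices form a \emph{model} if the value of each
constant belongs to that of its sort, and each equation of the theory holds at
every assignment satisfying its context.

Models are \emph{sound}: at an assignment satisfying its context, the
expressions in a derivable judgement all have values, and the judgement is true
when ``$:$'' is read as membership and ``$=$'' as equality. Indeed, induction on
expressions gives $\sem{t[s/x]}_\rho=\sem t_{\rho[x:=\sem s_\rho]}$ whenever
$\sem s_\rho$ is defined, and likewise for sorts. The rules of the Framework
then become true statements about sets and functions, and soundness follows by
induction on derivations.

\pgph\label{standard}Fix Grothendieck universes $\UU\in\VV$; that is,
$\UU=V_\kappa$ and $\VV=V_{\kappa'}$ with $\kappa<\kappa'$ inaccessible. (This
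is just what the ordinary set model requires; see \S\ref{meta}, and
\S\ref{relative} for how to do without it.) The type formers other than $\Pi$
and $\mathsf U$ receive their ordinary meanings:
\begin{align*}
\mathsf 0&=\varnothing,\qquad \mathsf 1=\{\varnothing\}, & \star&=\varnothing,\\
A+B&=(\{0\}\times A)\cup(\{1\}\times B), & \inl(a)&=(0,a),\quad \inr(b)=(1,b),\\
\Sigma(A,B)&=\{(a,b)\mid a\in A,\ b\in B(a)\}, & \mathsf{pair}(a,b)&=(a,b),\\
\Id_A(a,b)&=\{\varnothing\mid a=b\}, & r(a)&=\varnothing,\\
\mathsf W(A,B)&=\text{the least fixed point of $F$}, & \mathsf{sup}(a,t)&=(a,t).
\end{align*}
Here $\{v\mid\varphi\}$ is $\{v\}$ if $\varphi$ holds and is empty otherwise,
and $F(X)=\{(a,t)\mid a\in A,\ t\colon B(a)\to X\}$. Both $\UU$ and $\VV$ are
closed under these operations. For $\mathsf W$, this is because the iteration of
$F$ from $\varnothing$ has stabilised by the first infinite regular cardinal
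exceeding every $|B(a)|$. Each of the sets displayed is freely generated by its
constructors, so its computation rules define its eliminator: by well-founded
recursion for $\mathsf W$, and by cases for the others. For example,
$p\in\Id_A(a,b)$ forces $a=b$ and $p=r(a)$, and we put $J(d,a,b,p)=d(a)$.

\section{One extra point refutes $\Pi$-elimination}\label{sec:proof}

\pgph\label{main}\textbf{Theorem} (Garner~\cite[Theorems 4.2 and
$4.2'$]{Garner})\textbf{:}
\emph{Neither} $\Pi$-\textsc{elim} \emph{nor} $\Pi$-\textsc{prop}-$\eta$
\emph{is definable in $\ML$, with or without its computation rule.}

\medskip
Put $P:=\Pi(\mathsf 0,[x]\,\mathsf 0)$ and
$C(y):=\Id_P(y,\ \lambda x.\,y\cdot x)$. Either rule would give a term of type
$C(y)$ in the context $y:P$. The second gives $\eta(y)$. The first gives
$\funsplit([f]\,r(\lambda(f)),\,y)$, as in~\cite[p.~62]{NPS}; this is well typed
because $\lambda x.\,\lambda(f)\cdot x=\lambda([x]\,f(x))=\lambda(f)$, by
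$\Pi$-$\beta$ and the rules of the Framework. So it is enough to prove:

\medskip\noindent
\ref{main}$'$.\ \ \textbf{Theorem:}
\emph{There is no term $t$ for which $\ML$ derives $y:P\vdash t:C(y)$.}

\pgph\label{model}We complete \S\ref{standard} to a model of $\ML$. Let
$\bullet$ be any non-empty set in $\UU$. For $A\in\VV$ and $B\colon A\to\VV$,
put
\begin{equation}\tag{$\ast$}\label{pi}
\Pi(A,B)=\Bigl(\,\prod_{a\in A}B(a)\Bigr)\cup\{\bullet\mid A=\varnothing\},
\qquad \lambda(f)=f,\qquad \app(m,a)=m(a).
\end{equation}
Clearly $\Pi$-\textsc{form} and $\Pi$-\textsc{abs} hold. In $\Pi$-\textsc{app}
we are given an element $a\in A$; so $A$ is not empty, $m$ belongs to the
ordinary product, and $m(a)\in B(a)$. The rule $\Pi$-$\beta$ reads $f(a)=f(a)$.

The set $\UU$ is closed under this $\Pi$, whose only new value is
$\{\varnothing,\bullet\}$. We may therefore interpret $\mathsf U$ as $\UU$, the
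family $\mathsf D$ as the inclusion $\UU\to\VV$, and each operation on codes as
the restriction to $\UU$ of the corresponding type former. The decoding
equations then hold by definition, and we have a model.

\pgph\label{finish}In this model $P$ denotes $\{\varnothing,\bullet\}$, so the
assignment $y:=\bullet$ satisfies the context $y:P$. The term
$\lambda x.\,y\cdot x$ denotes a function with empty domain, that is,
$\varnothing$. Hence $C(y)$ denotes $\Id_P(\bullet,\varnothing)$, which is
empty. By soundness, a term $y:P\vdash t:C(y)$ would denote an element of this
set. So there is none, and both theorems are proved. \qed

\section{The scope of the argument}\label{sec:scope}

\pgph The proof applies unchanged after adding any rules which hold in the
model. Among these are equality reflection, uniqueness of identity proofs, and
the definitional $\eta$-rule for inhabited domains,
\begin{equation*}
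\inferrule{m:\Pi(A,B) \\ a:A}{m=\lambda x.\,m\cdot x:\Pi(A,B)}.
\end{equation*}
Thus even these three together do not yield $\Pi$-\textsc{elim}. In this respect
our model complements Garner's translation, which refutes the $\eta$-rule at
inhabited domains as well.

The universe is sometimes given an eliminator for recursion on
codes~\cite[Chapter~14]{NPS}. To accommodate it, let $\mathsf D$ be the second
projection on the ordered pairs in $\UU$, and let each code record how it was
formed: put $\hat\Pi(a,b)=\bigl((n,a,b),\,\Pi(\mathsf D(a),\mathsf D\circ
b)\bigr)$, and similarly for the other type formers, with a different number $n$
for each. Interpret $\mathsf U$ as the least set of pairs in $\UU$ closed under
these operations. They generate it freely, so the eliminator exists by
well-founded recursion, and \S\ref{finish} is unaffected.

\pgph\label{meta}The extra point makes no demand on the meta-theory beyond those
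of the ordinary set model, to which Garner appeals for consistency. To see this,
take any model in the sense of \S\ref{sound} in which the seven type formers
have their ordinary meanings, and let $\kappa$ be the supremum of the
cardinalities of the sets $\mathsf D(a)$. Closure under $\Pi$ makes $\kappa$ a
strong limit which is not attained, closure under $\Sigma$ then makes it
regular, and closure under $\mathsf W$ makes it uncountable. So $\kappa$ is
inaccessible. The same reasoning applied to the members of $\VV$, among which is
$\Sigma(\mathsf U,\mathsf D)$, produces a larger inaccessible.

\pgph\label{relative}Finally, a reader who prefers to assume only that $\ML$ is
consistent may express \eqref{pi} inside the theory and conclude as Garner does.
Writing $\mathsf{abort}$ for the eliminator of $\mathsf 0$, put
\begin{align*}
\Pi'(A,B)&:=\Pi(A,B)+\Pi(A,[x]\,\mathsf 0),\\
\hat\Pi'(a,b)&:=\hat\Pi(a,b)\mathbin{\hat+}\hat\Pi(a,[x]\,\hat{\mathsf 0}),\\
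\lambda'(f)&:=\inl(\lambda(f)),\\
\app'(m,a)&:=\mathsf{case}\bigl([u]\,u\cdot a,\ [e]\,\mathsf{abort}(e\cdot a),\ m\bigr).
\end{align*}
These satisfy $\Pi$-$\beta$ and the decoding equation for $\hat\Pi$, and no
other rules involve products. Replacing the four constants by their primed
versions therefore preserves derivability. After this replacement and the
substitution $y:=\inr(\lambda x.\,x)$, a term as in Theorem~\ref{main}$'$ would
become a closed proof of an identity $\Id(\inr(e),\inl(u))$. Transporting
$\star$ along it in the family
$z\mapsto\mathsf D(\mathsf{case}([u]\,\hat{\mathsf 0},[e]\,\hat{\mathsf 1},z))$
would give a closed term of $\mathsf 0$.

\end{document}
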